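\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,tikz}
\newcommand\C{\mathbb C}
\newcommand\G{\mathfrak G}
\newcommand\bs{\mathbf s}
\newcommand\ket[1]{|#1\rangle}
\DeclareMathOperator\fug{fug}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem 1A}
\newtheorem*{thmB}{Theorem 1B}
\newtheorem*{thmC}{Theorem 1C}
\theoremstyle{definition}
\newtheorem{eg}[lem]{Example}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\title[Restricting Schubert classes to isotropic flag manifolds]
{Restricting Schubert classes to\\ isotropic flag manifolds using hairpin puzzles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $V$ carry a symplectic or orthogonal form. We give a positive puzzle rule, in
torus-equivariant $K$-theory, for restricting Schubert classes from any flag manifold
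$Fl(k_1,\dots,k_d;V)$ with $2k_d\le\dim V$ to its submanifold of isotropic flags.
Halacheva, Knutson and Zinn-Justin had a rule for symplectic Grassmannians in
equivariant cohomology, and Co\c skun had algorithms in ordinary cohomology. Our
puzzles also multiply the restricted class by any Schubert class with no descent before
$k_d$, which gives a separated-descent rule in types $B$, $C$ and $D$. They arise as a
limit of a double-row transfer matrix.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Isotropic flags}
Let $V=\C^N$ have a nondegenerate symplectic or symmetric form, and put
$n=\lfloor N/2\rfloor$. The symplectic case is type $C$. The symmetric case is type $B$
for $N$ odd and type $D$ for $N\ge4$ even. For $k_1<\dots<k_d\le n$ the isotropic flags
form a submanifold of $Fl(k_1,\dots,k_d;V)$, and a Schubert class restricts to a
nonnegative combination of Schubert classes. What do the coefficients count?

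For the Lagrangian Grassmannian they count tableaux \cite{Pr,St}. Co\c skun
\cite{Co1,Co2} computed them in ordinary cohomology by sequences of degenerations,
partial flag manifolds included. Halacheva, Knutson and Zinn-Justin \cite{HKZ} gave a
rule in equivariant cohomology, using self-dual puzzles, for $d=1$ in type $C$. Here we
treat every $d$ and all three types, in equivariant $K$-theory.

Write $X$ for the manifold of isotropic flags $E_1<\dots<E_n$ (in type $D$, the
component of the standard flag). Schubert classes pull back to Schubert classes under
maps that forget subspaces. So it is enough to fix $1\le k\le n$ and study
\[ \iota:X\longrightarrow Fl(1,2,\dots,k;V). \]
We use the ordered alphabet
\[ 0<1<\dots<n<\bar n<\dots<\bar1<\bar0,\qquad \bar{\bar a}=a, \]
and three kinds of string (see \S\ref{sec:setup} for the geometry).
\begin{itemize}
\item $\lambda$ has length $N$, with each of $1,\dots,k$ once and $0$s elsewhere. It
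indexes a Schubert class $S_\lambda$ on $Fl(1,\dots,k;V)$.
\item $\nu$ has length $n$, with one of $i,\bar i$ for each $1\le i\le n$. It indexes a
Schubert class $S_\nu$ on $X$.
\item $\mu$ has length $n$, with $k$ letters from $\{0,\bar0\}$ and one of $i,\bar i$
for each $k<i\le n$. It indexes a Schubert class $S_\mu$ on $X$ whose conditions
involve only $E_k,\dots,E_n$.
\end{itemize}
In type $D$, $\mu$ and $\nu$ have an even number of bars. The class $1$ corresponds to
$\nu=\omega:=12\cdots n$ and to $\mu=\omega_k:=0^k(k+1)\cdots n$.

\subsection{Restriction to symplectic flag manifolds}
Draw $n$ vertical \textbf{strands}, numbered from West to East and oriented North, with
a wall to their East. Across them draw $N$ \textbf{hairpins}, numbered from North to
South. A hairpin runs East across the strands, bounces off the wall, and runs back West
just above its first leg. Label every edge by a letter, so that hairpin $r$ begins with
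$0$ and ends with $\lambda_r$, and the strands read $\nu$ on the South side and $\mu$
on the North side. We call $(\lambda,\mu,\nu)$ the \textbf{boundary}.

At a crossing, let $a,a'$ be the incoming and outgoing labels of the hairpin. Let $p,p'$
be those of the strand, \emph{barred if the hairpin is running West}. Each crossing must
be one of
\[
\textbf{pass: } a'=a\ne p=p',\qquad
\textbf{swap: } p'=a\ne p=a',\qquad
\textbf{tie: } a=a'=p=p'.
\]
We write a bounce as $a\to a'$. In type $C$, a \textbf{simple puzzle} is such a
labelling in which
\begin{itemize}
\item there are no ties;
\item every pass has $a<p$ or $p=0$, and every swap has $a=0$ or $p=0$;
\item every bounce is $\bar0\to0$, or $a\to a$ with $a$ unbarred.
\end{itemize}

\begin{thmA}
In type $C$, the coefficient of $S_\nu$ in $\iota^*(S_\lambda)\in H^*(X)$ is the number
of simple puzzles with boundary $(\lambda,\omega_k,\nu)$.
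\end{thmA}

\begin{eg}
For $n=k=2$, the following puzzle accounts for $\iota^*(S_{1020})=S_{1\bar2}$.
\[
\begin{tikzpicture}[xscale=1.2,yscale=.55,
  every node/.style={fill=white,inner sep=1pt,font=\scriptsize}]
\draw[dashed,thick] (3.2,0)--(3.2,9);
\foreach \x in {1,2} \draw[blue,thick,->] (\x,0)--(\x,9.2);
\foreach \y in {1,3,5,7} \draw[green!50!black,thick,->]
  (0,\y)--(2.8,\y)--(3.2,\y+.5)--(2.8,\y+1)--(0,\y+1);
\foreach \y/\la/\lb/\lc in {1/0/0/0,2/0/0/0,3/0/0/0,4/2/2/0,
  5/0/0/{\bar0},6/0/0/0,7/0/1/1,8/1/1/1}
  {\node at (.5,\y){$\la$};\node at (1.5,\y){$\lb$};\node at (2.45,\y){$\lc$};}
\foreach \y/\la/\lb in {0/1/{\bar2},1/1/{\bar2},2/1/{\bar2},3/1/{\bar2},
  4/1/{\bar0},5/1/0,6/1/0,7/0/0,8/0/0}
  {\node at (1,\y+.5){$\la$};\node at (2,\y+.5){$\lb$};}
\end{tikzpicture}
\]
\end{eg}

\subsection{Orthogonal forms, and other strings on the North side}
The orthogonal rules differ only near the wall. In type $B$, simple puzzles may also use
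the bounce $0\to\bar0$. In type $D$, their bounces are $a\to a$ for any $a\ne\bar0$, and
one composite piece is allowed as well. In this \textbf{double swap}, a hairpin labelled
$a\notin\{0,\bar0\}$ meets the label $\bar0$ on strand $n$, swaps, bounces by
$\bar0\to\bar0$, and swaps again. The hairpin leaves with $\bar a$ and the strand
with $0$.

\begin{thmB}
In types $B$, $C$ and $D$, the coefficient of $S_\nu$ in
$\iota^*(S_\lambda)\,S_\mu\in H^*(X)$ is the number of simple puzzles with boundary
$(\lambda,\mu,\nu)$.
\end{thmB}

\begin{eg}
In type $C$ with $n=k=2$ we have $\iota^*(S_{1020})S_{0\bar0}=2S_{\bar21}$. Between
hairpins, from South to North, the strands of the two puzzles read
\[ \bar21,\ \bar21,\ \bar01,\ \bar10,\ 0\bar0\qquad\text{and}\qquad
   \bar21,\ \bar21,\ \bar01,\ 1\bar0,\ 0\bar0. \]
\end{eg}

The first factor has its descents at or before $k$, and the second at or after $k$. In
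type $A$ such \emph{separated-descent} products were computed in \cite{Hu,KZ,FGX}. In
types $B$ and $C$, the class $\iota^*(S_\lambda)$ is itself a Schubert class if
$\lambda_r=0$ for all $r>n$ (Remark~\ref{rem:single}), so the theorem includes a family
of Schubert structure constants. It also multiplies any Schubert class on an isotropic
Grassmannian by any Schur class of the tautological bundle. For single rows and columns
there are the Pieri rules of \cite{PR,BKT}, with $K$-theoretic and equivariant versions
in \cite{BR,LR,Tr}.

\subsection{Equivariant $K$-theory}
The full rule uses a second order, in which $0$ and $\bar0$ are moved inward past $k$
and $\bar k$:
\[ 1\prec\dots\prec k\prec0\prec k+1\prec\dots\prec\overline{k+1}
   \prec\bar0\prec\bar k\prec\dots\prec\bar1. \]
Let the maximal torus $T$ act on $V$ with characters $t_1,\dots,t_N$, where
$t_{N+1-j}=t_j^{-1}$, and $t_{n+1}=1$ in type $B$. Give hairpin $r$ a parameter $z_r$. A
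crossing on strand $j$ lies in \textbf{column} $j$ if the hairpin runs East, and in
column $N+1-j$ if it runs West. We write $[\,\cdot\,]$ for the truth value, $1$ or $0$.

\begin{defn}\label{def:puzzle}
The \textbf{fugacity} of the crossing of hairpin $r$ in column $j$ is, with $u=t_j/z_r$,
\[
\text{pass: }1,\qquad \text{tie: }1-u,\qquad
\text{swap: }\begin{cases}\phantom{-}u^{[a\prec p]}&\text{if $a=0$ or $p=0$,}\\
-u^{[a\prec p]}&\text{otherwise.}\end{cases}
\]
The allowed bounces and their fugacities are
\[
\begin{array}{c|l|c}
\text{types}&\text{bounce}&\text{fugacity}\\ \hline
B,C&a\to a\ \ (a\text{ unbarred}),\quad \bar0\to0&1\\
B,C&\bar a\to a\ \ (k<a\le n)&-1\\
B&0\to\bar0&1/z_r\\
B&a\to\bar a\ \ (1\le a\le k)&-1/z_r\\
D&a\to a\ \ (\text{any }a)&1
\end{array}
\]
A crossing is \textbf{defective} if $a,p\ne0$ and it is a tie, or a pass with $a>p$, or
a swap with $(0,a,p)$ cyclically increasing for $\prec$. A \textbf{puzzle} is a
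labelling with allowed bounces and no defective crossings, except that a hairpin with
bounce $\bar0\to\bar0$ (so, in type $D$) must have exactly one. Its fugacity $\fug(P)$
is the product over its crossings and bounces.

A \textbf{$K$-piece} is a swap with $a,p\ne0$ that is not part of a double swap, or a
bounce $a\to\bar a$ with $a\notin\{0,\bar0\}$.
\end{defn}

Now let $S_\lambda,S_\mu,S_\nu$ denote classes of structure sheaves, and let $\ell$ denote
codimension. Let $L_i=E_i/E_{i-1}$, and let $\G_\lambda$ be the double Grothendieck
polynomial recalled in \S\ref{sec:setup}.

\begin{thmC}
In types $B$, $C$ and $D$ we have, in $K_T(X)[z_1^{\pm1},\dots,z_N^{\pm1}]$,
\begin{equation}\label{eq:main}
\G_\lambda(L_1,\dots,L_k;z)\,S_\mu=\sum_\nu
\Bigg(\sum_{\substack{\text{puzzles $P$ with}\\ \text{boundary }(\lambda,\mu,\nu)}}
\fug(P)\Bigg)S_\nu .
\end{equation}
When $z_r=t_r$ for all $r$, the left side is $\iota^*(S_\lambda)S_\mu$, and every puzzle
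satisfies
\begin{equation}\label{eq:pos}
(-1)^{\ell(\nu)-\ell(\lambda)-\ell(\mu)}\fug(P)\in
\mathbb N\big[\,t_2/t_1-1,\ \dots,\ t_{n+1}/t_n-1\,\big].
\end{equation}
The same product in $H_T^*(X)$, with $t_j=e^{y_j}$, is computed by the puzzles without
$K$-pieces. There a tie on hairpin $r$ in column $j$ has weight $y_r-y_j$, and all other
pieces have weight $1$.
\end{thmC}

In types $B$ and $C$, \eqref{eq:pos} is positivity in the sense of \cite{AGM}. In type
$D$ the last variable comes from the weight $2y_n$, which is not a root. This cannot be
avoided: for $N=4$ and $k=1$ one has
$\iota^*(S_{0010})=2y_2S_{\bar2\bar1}+2S_{\bar1\bar2}$ in $H_T^*(X)$.

\begin{eg}
In type $C$ with $n=3$ and $k=2$, the coefficient of $S_{3\bar21}$ in
$\iota^*(S_{001020})\in H_T^*(X)$ comes from one puzzle. Its strands read
$3\bar21$, $3\bar21$, $3\bar01$, $3\bar01$, $3\bar00$, $300$, $003$. Its only tie is on
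hairpin $4$ in column $5$, with weight $y_4-y_5=y_2-y_3$. This agrees with the
coefficient computed by half-puzzles in \cite[\S1.4]{HKZ}.
\end{eg}

One larger problem is not solved here. Adjoining the spaces $E_i^\perp$ embeds $X$ in the
manifold of complete flags in $V$, and we have no rule for restricting Schubert classes
with descents on both sides of $N/2$. The flags in a fixed $E_n$ form a diagonal copy of
$Fl(\C^n)$ in $Fl(\C^n)^2$, so such a rule would compute all type $A$ structure
constants. The recent rules for those \cite{La,HY} are nonequivariant and are not local.

Our proof checks \eqref{eq:main} at fixed points by sliding a wiring diagram through the
puzzle, as in \cite{HKZ}. The eastward leg of a hairpin is, up to conventions, a row of
the type $A$ model of \cite{KZ,FGX}, and the idea of obtaining pieces as a $q\to0$ limit
of a rescaled $R$-matrix is taken from \cite{KZ}. A whole hairpin is a limit of
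Sklyanin's double-row monodromy matrix \cite{Sk}. What we add is that this limit exists
at the wall, in each type, and is positive.

\section{The groups, flag manifolds, and $K$-rings}\label{sec:setup}

Choose a basis $e_1,\dots,e_N$ in which the form is antidiagonal. Let $G$ be $Sp(V)$ or
$SO(V)$, with diagonal torus $T$ and Weyl group $W$. Schubert varieties are orbit
closures of the lower triangular subgroups of $G$ and $GL(V)$.

The string $\nu$ names the coordinate flag in which $L_i$ is spanned by $e_j$ if
$\nu_j=i$, and by $e_{N+1-j}$ if $\nu_j=\bar i$. The strings $\lambda$ and $\mu$ are read
in the same way, except that the $0$s of $\lambda$ are ignored, and the $0$s and $\bar0$s
of $\mu$ specify $E_k$. For any string $\rho$ put
\[
\ell(\rho)=\#\{i<j:\rho_i>\rho_j\}+\#\{i<j:\rho_i>\bar\rho_j\}
+\kappa\,\#\{i:\rho_i\text{ barred}\},
\]
where $\kappa=1$ in types $B,C$ and $\kappa=0$ in type $D$. Define $\ell'$ likewise using
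$\prec$. On strings $\mu$ and $\nu$, both equal the codimension. For the strings $\lambda$
we instead write $\ell(\lambda)=\#\{r<r':\lambda_r\succ\lambda_{r'}\}$, which is again the
codimension.

For $i<n$, let $s_i$ exchange positions $i,i+1$ of a string, and the variables
$t_i,t_{i+1}$. Its root has $e^{-\alpha}=t_{i+1}/t_i$. Let $s_n$ bar the last letter and
invert $t_n$. In types $B$ and $C$ it is the last simple reflection, with
$e^{-\alpha}=t_n^{-\epsilon}$, where $\epsilon=1$ and $2$ respectively. In type $D$ the
last simple reflection is $s_ns_{n-1}s_n$.

For $\sigma\in W$, write $|_\sigma$ for restriction to the fixed point $\sigma\omega$, so
that $L_i|_\sigma=\sigma(t_i)$. A class in $K_T(X)$ is determined by these restrictions
\cite{KK}.

The double Grothendieck polynomials $\G_\lambda(x_1,\dots,x_k;z_1,\dots,z_N)$ are
determined by
\begin{equation}\label{eq:groth}
\G_{0\cdots0k\cdots21}=\prod_{j=1}^k\prod_{r=1}^{N-j}\Big(1-\frac{x_j}{z_r}\Big),\qquad
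\G_{\tau_r\lambda}=\frac{z_r\G_\lambda-z_{r+1}\,\tau_r\G_\lambda}{z_r-z_{r+1}}
\quad\text{if }\lambda_r\succ\lambda_{r+1},
\end{equation}
where $\tau_r$ exchanges $\lambda_r,\lambda_{r+1}$ in a string and $z_r,z_{r+1}$ in a
polynomial. They represent the type $A$ Schubert classes \cite{FL}, so
\begin{equation}\label{eq:rep}
\iota^*(S_\lambda)=\G_\lambda(L_1,\dots,L_k;t_1,\dots,t_N).
\end{equation}

\section{Scattering diagrams and their $q\to0$ limit}\label{sec:TC}

\subsection{$R$-matrices}
Consider the space, over rational functions in $q$ and the parameters, with a basis
vector $\ket\rho$ for every string $\rho$ of length $n$. For a simple reflection $s$, put
$T_s\ket\rho=q\ket\rho$ if $s\rho=\rho$, and otherwise
\[
T_s\ket\rho=q^{[\ell(s\rho)<\ell(\rho)]}\ket{s\rho}
+(q-1)\,[\ell'(s\rho)<\ell'(\rho)]\,\ket\rho .
\]
The two conditions depend only on the letters that $s$ moves. With $\alpha$ the root of
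$s$, define
\[
\check R_s(x)=\frac{1-q+(1-x)T_s}{1-qx},\qquad \bs=\check R_s(e^{-\alpha})\circ s,
\]
where the final $s$ acts on coefficients only. Abbreviate $\check R_{s_i}$ to
$\check R_i$. In type $D$, let $\check R_n$ be the operator $\ket\rho\mapsto\ket{s_n\rho}$,
whatever its argument, and let $\bs_n=\check R_n\circ s_n$.

\begin{lem}\label{lem:YB}
The assignment $s_i\mapsto\bs_i$ extends to an action $\sigma\mapsto\boldsymbol\sigma$ of
the group of signed permutations.
\end{lem}

\begin{proof}
With $\ell'$ in place of $\ell$, the formula for $T_s$ defines on each $W$-orbit the
usual parabolic module of the Hecke algebra with $(T_s-q)(T_s+1)=0$ \cite{De}.
Conjugation by the diagonal matrix $q^{(\ell'-\ell)/2}$ turns it into ours, so our $T_s$
satisfy the Hecke relations. For any root system, these relations imply the Coxeter
relations for the operators $\check R_s(e^{-\alpha})\circ s$. These are the unitarity,
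Yang--Baxter and reflection equations; see \cite[\S5]{Lu} or \cite{NN}. In type $D$,
$s_n$ preserves $\ell$ and $\ell'$. So the involution $\bs_n$ conjugates the operators of
the simple reflections according to the diagram automorphism, as required.
\end{proof}

\subsection{One hairpin}
Let a single hairpin begin with $0$, bounce by $a\to a'$, and end with
$c\in\{0,\dots,k\}$. Suppose the string below it has $m$ letters $0$ and $\bar m$ letters
$\bar0$. Since $\{a,p\}=\{a',p'\}$ at every crossing, the strands carry
\begin{equation}\label{eq:count}
\begin{gathered}
m+[a\ne0]\text{ letters }0\text{ and }\bar m-[a=\bar0]\text{ letters }\bar0
\quad\text{between the legs},\\
\bar m-[a=\bar0]+[a'=0]-[c=0]\text{ letters }\bar0\quad\text{above the hairpin}.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:wall}
One of the two crossings adjacent to a bounce $\bar0\to\bar0$ is defective. If exactly
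one is, then it is a tie, or it is a pass and the other crossing is a $K$-piece, or the
two form a double swap. Every double swap has exactly one defective crossing.
\end{lem}

\begin{proof}
Let $b$ label strand $n$ between the two crossings. The first has $(a',p')=(\bar0,b)$ and
the second has $(a,p)=(\bar0,\bar b)$. Definition~\ref{def:puzzle} gives the following
table of which crossings are \emph{not} defective.
\[
\begin{array}{c|c|c}
b&\text{first}&\text{second}\\ \hline
0&\text{pass, swap}&\text{none (it is a tie)}\\
i\text{ or }\bar i,\ 1\le i\le k&\text{swap}&\text{none}\\
i\text{ or }\bar i,\ i>k&\text{none}&\text{swap}\\
\bar0&\text{none (it is a tie)}&\text{pass, swap}
\end{array}
\]
All three statements can be read off.
\end{proof}

For $0\le c\le k$, define a matrix $\Phi_c(z)$ as follows. Its $(\rho',\rho)$ entry is
the total fugacity of the labellings of one hairpin that obey
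Definition~\ref{def:puzzle}, with parameter $z$, first label $0$, last label $c$, the
string $\rho$ below and $\rho'$ above.

\begin{prop}\label{prop:key}
$\Phi_c(z)$ commutes with the operators $\boldsymbol\sigma$ specialized at $q=0$.
\end{prop}

\begin{proof}
\emph{Step 1: a commuting matrix.}
Work in rank $n+1$, with a new position $0$ on the left, a new variable $t_0$, and $s_0$
exchanging positions $0,1$. The element $\theta=s_0s_1\cdots s_n\cdots s_1s_0$ only
inverts $t_0$, so it commutes with $s_1,\dots,s_n$. We have
$\boldsymbol\theta=\mathcal B\circ\theta$, where
\[
\mathcal B=\check R_0\Big(\frac{t_1}{t_0}\Big)\cdots\check R_{n-1}\Big(\frac{t_n}{t_0}\Big)\,
\check R_n(t_0^{-\epsilon})\,
\check R_{n-1}\Big(\frac1{t_0t_n}\Big)\cdots\check R_0\Big(\frac1{t_0t_1}\Big).
\]
The operators $\bs_1,\dots,\bs_n$ involve neither $t_0$ nor position $0$. By
Lemma~\ref{lem:YB} they commute with $\mathcal B$, and hence with its block
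$\mathcal B_c$ from strings $0\rho$ to strings $\bar c\rho'$.

Set $t_0=q/z$. Read from right to left, the factors of $\mathcal B$ are the vertices met
along a hairpin, which enters in position $0$, travels to position $n$ and returns. On
the westward leg we label the hairpin by the bar of the letter in its current position.
An eastward crossing then acts on adjacent letters $(a,p)$, and a westward one on
$(\bar p,\bar a)$. Barring reverses both orders, so the two have the same entries. The
crossing in column $j$ is $\check R(1/qu)$ with $u=t_j/z$.

Multiply each crossing by $1-u$. Its entries become
\begin{equation}\label{eq:entries}
\text{tie: }1-u,\qquad \text{pass: }q^{-[a<p]}(1-qu),\qquad
\text{swap: }-(1-q)\,u^{[a\prec p]}q^{-[a\succ p]}.
\end{equation}
In types $B,C$, multiply the bounce by $q-v$, where $v=(q/z)^\epsilon$. For unbarred $b$
its entries become
\[
b\to b:\ 1-v,\qquad \bar b\to\bar b:\ q(1-v),\qquad
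\bar b\to b:\ q-1,\qquad b\to\bar b:\ (q-1)v .
\]
In type $D$ the bounce is $a\to a$ with entry $1$. The product of these scalars is
invariant under $s_1,\dots,s_n$, so commutation is preserved.

\emph{Step 2: rescaling.}
Let $g(0)=1$, let $g(a)=-q$ for $1\le a\le k$, and let $g(a)=-1$ otherwise. Multiply the
entry of
\begin{equation}\label{eq:gauge}
\text{a crossing by }\ q^{[p'\ne0]}\frac{g(a')}{g(a)},\qquad
\text{a bounce by }\ q^{[a\ne0]-[a=\bar0]-[a'\ne0]}\frac{g(a')}{g(a)}.
\end{equation}
By \eqref{eq:count}, the product of these factors along the hairpin is
$g(c)\,q^{2n-m-\bar m-[c\ne0]}$. Since $m+\bar m$ is constant on orbits of signed
permutations, the rescaled $\mathcal B_c$ still commutes with $\bs_1,\dots,\bs_n$.

\emph{Step 3: the limit.}
A rescaled tie has order $[p\ne0]$ in $q$, and a rescaled pass has order $[a>p>0]$. A
rescaled swap has order
\[ [a\ne0]-[a\succ p]+[p\prec0]-[a\prec0]. \]
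This is $1$ if $a,p\ne0$ and $(0,a,p)$ is cyclically increasing, and $0$ otherwise. So a
crossing has order $1$ if it is defective and $0$ if it is not. By \eqref{eq:entries} and
\eqref{eq:gauge}, its leading coefficient is its fugacity.

In types $B,C$ the rescaled bounces have leading terms
\[
\begin{array}{c|cccc}
&b\to b&\bar b\to\bar b&\bar b\to b&b\to\bar b\\ \hline
b=0&1&1&1&v/q\\
1\le b\le k&1&q&-q&-v/q\\
k<b\le n&1&q&-1&-v
\end{array}
\]
At $q=0$ these give the bounces of Definition~\ref{def:puzzle}, together with
$\bar0\to\bar0$. Labellings with the latter have positive order, by
Lemma~\ref{lem:wall}.

In type $D$ the rescaled bounce $a\to a$ is $q^{-[a=\bar0]}$. By Lemma~\ref{lem:wall}
every labelling has order at least $0$, and those of order $0$ are exactly the ones
obeying Definition~\ref{def:puzzle}.

In each type, then, the rescaled $\mathcal B_c$ is regular at $q=0$ with value
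$\Phi_c(z)$. The $\bs_i$ are regular there too.
\end{proof}

\section{Restriction formul\ae\ as scattering diagrams}

From now on $\boldsymbol\sigma$ is taken at $q=0$. We need the $K$-theoretic AJS/Billey
formula, due to Graham and Willems \cite{Gr,Wi}. Take a reduced word for $\sigma\in W$,
and let $\beta_j$ be the image of its $j$th simple root under the product of the first
$j-1$ letters. Then the Schubert class of $w\in W$ restricts at $\sigma$ to
\begin{equation}\label{eq:GW}
\sum_J(-1)^{|J|-\ell(w)}\prod_{j\in J}(1-e^{-\beta_j}),
\end{equation}
summed over the subwords $J$ with Demazure product $w$.

\begin{prop}\label{prop:loc}
For $\sigma\in W$,
\[
\boldsymbol\sigma\ket\omega=\sum_\nu S_\nu|_\sigma\,\ket\nu,\qquad
\boldsymbol\sigma\ket{\omega_k}=\sum_\mu S_\mu|_\sigma\,\ket\mu .
\]
\end{prop}

\begin{proof}
At $q=0$ we have $T_s^2=-T_s$ and $\check R_s(x)=1+(1-x)T_s$. Expanding along the reduced
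word gives $\boldsymbol\sigma=(\sum_w f_wT_w)\circ\sigma$, where $f_w$ is \eqref{eq:GW}.
The functions $\ell$ and $\ell'$ agree on the two orbits in question. Hence
$T_w\ket\omega=\ket{w\omega}$, while $T_w\ket{\omega_k}$ is $\ket{w\omega_k}$ if $w$ is
shortest in its coset, and $0$ otherwise. Finally, $S_\mu$ is the Schubert class of the
shortest $w$ with $w\omega_k=\mu$.
\end{proof}

\begin{rem}\label{rem:single}
In types $C$ and $B$, a reduced word in $W$ becomes one in $S_N$ on replacing $s_i$ by
$\tau_i\tau_{N-i}$ for $i<n$, and $s_n$ by $\tau_n$ or $\tau_n\tau_{n+1}\tau_n$. For
$w\in S_n$ the two words give the same sum \eqref{eq:GW}. So the type $A$ class of such a
$w$ restricts to the Schubert class of $w\in W$.
\end{rem}

Next consider $N$ eastward lines, with no wall, crossing $k$ strands. The boundary is
$0^N$ on the West, $\lambda$ on the East, $12\cdots k$ on the South and $0^k$ on the
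North. Let $Z_\lambda$ be the total fugacity of the labellings with no defective
crossing. The following is a form of Weigandt's bumpless pipe dream formula \cite{We}. We
include a Yang--Baxter proof, as in \cite{BS,FGX}, to fix conventions.

\begin{prop}\label{prop:BPD}
$Z_\lambda=\G_\lambda(t_1,\dots,t_k;z)$.
\end{prop}

\begin{proof}
For $\lambda=0\cdots0k\cdots21$ there is one labelling. Line $N+1-j$ must take the label
$j$ from strand $j$, by a swap of fugacity $1$, and pass the later strands. Above this
swap, strand $j$ has only ties. This gives the first formula of \eqref{eq:groth}.

For the second, weight the crossings by \eqref{eq:entries} at generic $q$, and let
$\widetilde Z=\sum_\lambda\widetilde Z_\lambda\ket\lambda$ collect the resulting sums. The
crossing of line $r$ and strand $j$ is proportional to $\check R(z_r/qt_j)$. Insert
$\check R(z_{r+1}/z_r)$ between lines $r$ and $r+1$ on the West, where it fixes
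$\ket{00}$, and move it to the East by the Yang--Baxter equation. With $\tau_r$ acting on
coefficients, this gives
\[ \widetilde Z=\check R_{\tau_r}(z_{r+1}/z_r)\,\tau_r\widetilde Z . \]

The rescaling \eqref{eq:gauge} multiplies $\widetilde Z_\lambda$ by a constant times
$q^{h(\lambda)}$, where $h(\lambda)=\#\{r<r':\lambda_r\ne0=\lambda_{r'}\}$. The result
tends to $Z_\lambda$ as $q\to0$. Conjugation by $q^h$ changes the off-diagonal entry of
$T_{\tau_r}$ from $q^{[\lambda_r>\lambda_{r+1}]}$ to $q^{[\lambda_r\succ\lambda_{r+1}]}$.
So for $\lambda_r\succ\lambda_{r+1}$ and $x=z_{r+1}/z_r$, the limit of the equation is
\[
Z_{\tau_r\lambda}=\tau_rZ_{\tau_r\lambda},\qquad
Z_\lambda=x\,\tau_rZ_\lambda+(1-x)\,\tau_rZ_{\tau_r\lambda}.
\]
Solving for $Z_{\tau_r\lambda}$ gives the second formula of \eqref{eq:groth}.
\end{proof}

\section{Proof of Theorem 1C}

Put $\Phi=\Phi_{\lambda_1}(z_1)\cdots\Phi_{\lambda_N}(z_N)$. Its $(\mu,\nu)$ entry is the
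inner sum in \eqref{eq:main}. We need three lemmas: the first for the identity itself,
and the other two for its signs.

\begin{lem}\label{lem:init}
$\Phi\ket\omega=\G_\lambda(t_1,\dots,t_k;z)\,\ket{\omega_k}$.
\end{lem}

\begin{proof}
Suppose the string below hairpin $r$ consists of $k$ letters from $\{0,\dots,k\}$
followed by $k+1,\dots,n$, as it does for $r=N$. The strands are still unbarred after the
eastward leg, so every $p$ on the westward leg is barred. A barred label on that leg
could therefore only be exchanged for another barred label. Since $\lambda_r$ is
unbarred, the bounce is $\lambda_r\to\lambda_r$ and all westward crossings are passes.

Likewise, an eastward swap on a strand $j>k$ would bring a label greater than $k$ to the
wall. So those crossings are passes too, and the string above the hairpin has the same
form. All these forced pieces are allowed and have fugacity $1$.

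Each of $1,\dots,k$ leaves along some hairpin, so the North side reads $\omega_k$. The
remaining crossings form the diagram of Proposition~\ref{prop:BPD}.
\end{proof}

\begin{lem}\label{lem:degree}
In every puzzle,
$\#\{\text{ties}\}-\#\{K\text{-pieces}\}=\ell(\lambda)+\ell(\mu)-\ell(\nu)$.
\end{lem}

\begin{proof}
Follow the string of length $n+1$ from Proposition~\ref{prop:key} along hairpin $r$. It
goes from $0\rho$ to $\bar c\rho'$, where $c=\lambda_r$. Let $\Delta$ be the change in its
$\ell$ at a vertex. Assign the \emph{charge}
\begin{align*}
&\Delta+[p=0]+[p'=0]-1&&\text{to a crossing},\\
&\Delta-\kappa+[a=0]-[a'=0]+2[a=\bar0]&&\text{to a bounce}.
\end{align*}
A tie has charge $1$, or $-1$ if defective. A pass has charge $0$, or $-2$ if defective.
A swap has charge $-[a,p\ne0]$. An allowed bounce has charge $-1$ if it is a $K$-piece,
$2$ if it is $\bar0\to\bar0$, and $0$ otherwise. By Lemma~\ref{lem:wall}, each charge $2$
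goes with exactly one defective tie, defective pass or double swap. So the total charge
is the left side of the claim.

Let $M_r=\#\{r'>r:\lambda_{r'}\ne0\}$, the number of letters $0,\bar0$ in $\rho$, and let
$d_r=\#\{r'<r:0<\lambda_{r'}<\lambda_r\}$. The definition of $\ell$ gives
\[ \ell(0\rho)=\ell(\rho),\qquad
   \ell(\bar c\rho')=\ell(\rho')+\kappa+2n-M_r-[c\ne0]-d_r . \]
By \eqref{eq:count}, the charge of hairpin $r$ is
\[
\ell(\bar c\rho')-\ell(0\rho)-\kappa-2n+2M_r+[c\ne0]
=\ell(\rho')-\ell(\rho)+M_r-d_r .
\]
Sum over $r$, using $\sum_r(M_r-d_r)=\ell(\lambda)$.
\end{proof}

\begin{lem}\label{lem:frozen}
Suppose that no hairpin $r$ of a puzzle has a tie in column $r$. Then each crossing of
hairpin $r$ in a column $j<r$ is a pass with $a=0$, and for $r>n$ its bounce is $0\to0$.
\end{lem}

\begin{proof}
No hairpin ends with $\bar0$. Hence:
\begin{itemize}
\item[($*$)] a hairpin running West with label $\bar0$ later puts the label $0$ on a
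strand.
\end{itemize}

We show by induction on $j\le n$ that strand $j$ has no label $0$ below hairpin $j$.
Given this for the earlier strands, each hairpin $r\ge j$ passes them eastward with label
$0$. Suppose strand $j$ has a $0$ below hairpin $j$. This label survives the eastward
crossings, which are ties. It survives the westward ones too, since after a swap ($*$)
would put a $0$ on an earlier strand. So it makes a tie on hairpin $j$ in column $j$, a
contradiction. This proves the lemma for eastward crossings.

A hairpin $r>n$ thus reaches the wall with label $0$ and has changed no strand. By ($*$)
and the preceding paragraph, its bounce is $0\to0$.

Finally we show by descending induction on $j$ that strand $j$ has no label $\bar0$ below
the westward leg of hairpin $j^*=N+1-j$. Given this for the later strands, each hairpin
$r\ge j^*$ passes them westward with label $0$. A label $\bar0$ on strand $j$ would then
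make ties all the way up to hairpin $j^*$, in column $j^*$. This is again a
contradiction, and the lemma follows for westward crossings.
\end{proof}

\begin{proof}[Proof of Theorems 1C, 1B and 1A]
For $\sigma\in W$, Proposition~\ref{prop:key} and Lemma~\ref{lem:init} give
\[
\Phi\,\boldsymbol\sigma\ket\omega=\boldsymbol\sigma\,\Phi\ket\omega
=\G_\lambda\big(\sigma(t_1),\dots,\sigma(t_k);z\big)\,\boldsymbol\sigma\ket{\omega_k}.
\]
By Proposition~\ref{prop:loc}, the coefficient of $\ket\mu$ in this equation is
\eqref{eq:main} restricted to $\sigma$. This proves \eqref{eq:main}.

Now set $z_r=t_r$. The left side becomes $\iota^*(S_\lambda)S_\mu$ by \eqref{eq:rep}. A
tie on hairpin $r$ in column $r$ has fugacity $0$, so Lemma~\ref{lem:frozen} applies to
every puzzle with $\fug(P)\ne0$. For such a puzzle, $\fug(P)$ is
$(-1)^{\#\{\text{ties}\}+\#\{K\text{-pieces}\}}$ times a product of factors $t_j/t_r-1$
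and $t_j/t_r$ with $j\ge r$. (The factor $1/t_r$ from a type $B$ bounce is $t_{n+1}/t_r$
with $r\le n$.) Each $t_j/t_r$ is a product of ratios $t_{i+1}/t_i$, and
$t_{i+1}/t_i=t_{N-i+1}/t_{N-i}$. With Lemma~\ref{lem:degree} this proves \eqref{eq:pos}.

For cohomology, apply the Chern character. It sends the class of a structure sheaf to the
fundamental class plus terms of higher degree. By Lemma~\ref{lem:degree}, a nonzero term
$\fug(P)S_\nu$ begins in degree $\ell(\lambda)+\ell(\mu)+\#\{K\text{-pieces}\}$. So only
puzzles without $K$-pieces contribute in degree $\ell(\lambda)+\ell(\mu)$, each with
weight $\prod_{\text{ties}}(y_r-y_j)$. This completes Theorem 1C.

Setting $y=0$ leaves the puzzles with neither ties nor $K$-pieces. By
Definition~\ref{def:puzzle} and Lemma~\ref{lem:wall} these are the simple puzzles. This
is Theorem 1B, and Theorem 1A is its case $\mu=\omega_k$ in type $C$.
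\end{proof}

\end{document}
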